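\documentclass[10pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introcor}{Corollary \ref{main_cor}}
\newtheorem*{introprim}{Corollary \ref{primitivity}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Wh}{Wh}

\title{The fully compressed subgroup membership problem is in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a free group. We show that membership in a subgroup of $F$ can be decided in polynomial time when the element and the generators, however many there are, are given by straight-line programs. This answers a question of Markus Lohrey in full. The proof bounds the number of compressed Stallings folds using a potential function on metric graphs. We also compute, in polynomial time, the intersection of two compressed subgroups and the smallest free factor containing a compressed subgroup. In particular, compressed primitivity is in P, which answers a question of Ilya Kapovich.
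\end{abstract}

\maketitle

\section{Introduction}

The \emph{subgroup membership problem} for a group $G$ asks, given words representing elements $g, g_1, \ldots, g_k\in G$, whether $g\in\langle g_1, \ldots, g_k\rangle$. For free groups, the problem is well understood as long as these words are written out in full. Nielsen reduction solves it in polynomial time \cite{avenhaus_84}, and Stallings' folding algorithm \cite{sta_83,kapovich_02} can be made to run in almost linear time \cite{touikan_06}.

The words that arise in applications are often too long to be written out. An integer matrix, or a product of automorphisms of a free group, can encode a word of exponential length. Gurevich and Schupp \cite{gurevich_07} gave a polynomial-time algorithm for inputs containing powers of letters with binary exponents, and so solved the membership problem for $\mathrm{PSL}(2,\mathbb{Z})$ in polynomial time. Lohrey \cite{lohrey_21} extended this to powers of arbitrary words, and to virtually free groups such as $\mathrm{GL}(2,\mathbb{Z})$.

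Both encodings are special cases of \emph{straight-line programs} (SLPs). With SLPs as input, the word problem for free groups is in P \cite{lohrey_06}, as is the membership problem for deterministic automata with compressed labels \cite{jez_14}. Lohrey \cite{lohrey_21,lohrey_21_compression} asked whether the same holds for subgroup membership in free groups when all of $g, g_1, \ldots, g_k$ are given by SLPs. This is the \emph{fully compressed subgroup membership problem}. Linton \cite{linton_23} solved it in time $n^{O(k)}$ on inputs of size $n$, which is polynomial for each fixed $k$. As far as we know, this has remained the best bound. We remove the restriction on $k$.

\begin{introcor}
The fully compressed subgroup membership problem for free groups is in P, with the number of generators and the rank of the free group as part of the input. For each fixed rank at least two, it is P-complete.
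\end{introcor}

This is a consequence of Theorem \ref{main_subgroup}, which computes a compressed Stallings automaton, writes a member of the subgroup in terms of the given generators, finds shortest coset representatives and intersects two subgroups, all in polynomial time. Intersections were computed in \cite{linton_23} when one subgroup is cyclic and the other has a bounded number of generators. For the general case we show that non-emptiness of the intersection of two compressed deterministic automata, placed in NP in \cite{linton_23}, is in P.

Kapovich \cite{kapovich_26} recently used Linton's algorithm to show that recognising compressed primitive elements is in NP for each fixed rank. He also showed that it is in P for rank two, and asked whether it is in P for each fixed rank $r\geq 3$ \cite[Open problem 1.3]{kapovich_26}. It is, even if $r$ is allowed to vary.

\begin{introprim}
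It can be decided in polynomial time whether a compressed word is primitive, and whether a subgroup with compressed generators is a free factor. The rank of the free group may be part of the input.
\end{introprim}

Our folding procedure, Algorithm \ref{folding_algorithm}, is built from the transition folds of \cite{linton_23}. What is new is the order in which they are performed, and the potential function which shows that $O(k^3\log N)$ of them suffice for generators of total length $N$. The bound in \cite{linton_23} has the form $(k\log N)^{O(k)}$. The potential is inspired by the analysis of lattice reduction \cite{lll_82}, by the canonical filtration of a lattice \cite{grayson_84} and by the logarithmic potentials used for normal curves and surfaces \cite{aht_06,erickson_13}. Section \ref{sec_intersection} adapts the recompression technique of Je\.{z} \cite{jez_14}, and Section \ref{sec_factors} accelerates the cut vertex algorithm of Whitehead \cite{whitehead_36,sta_99}.

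\section{Preliminaries}

Throughout, $\Sigma$ is a finite alphabet which is part of the input. We write $\Sigma^{\pm} = \Sigma\sqcup\Sigma^{-1}$, $F = F(\Sigma)$ for the free group and $\pi:(\Sigma^{\pm})^*\to F$ for the natural map. The subword of $w$ lying between its prefixes of lengths $i$ and $j$ is $w[i:j]$. A \emph{block} is a word $a^{\ell}$ with $a$ a letter and $\ell\geq 1$. Logarithms are to base two, and $b_0$ and $b_1$ denote Betti numbers.

\subsection{Compressed words}

An \emph{SLP} is a list of rules $X_i\to W_i$, where $W_i$ is a word in the letters and the earlier \emph{non-terminals} $X_1, \ldots, X_{i-1}$. Each non-terminal expands to a single word, its \emph{value}. A word or group element is \emph{compressed} if it is specified in this way. In a \emph{composition system}, the rules may also contain symbols $X_h[i:j]$, with $i$ and $j$ in binary, which stand for subwords of values. See \cite{lohrey_12} for background. We use the following standard facts freely.

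\begin{thm}
\label{toolbox}
Each of the following can be done in polynomial time.
\begin{enumerate}
\item Convert a composition system to an SLP with the same values \cite{hagenah_00}, \cite[Theorem 7.1]{schleimer_08}.
\item Compute lengths and longest common prefixes of compressed words \cite{plandowski_94,schleimer_08}.
\item Count the occurrences of one compressed word in another, and find the first \cite{lifshits_07}.
\item Freely or cyclically reduce a compressed word, and find a compressed conjugator between two conjugate compressed elements of $F$ \cite[Theorem 3.3, Corollary 3.6, Theorem 3.7]{schleimer_08}.
\end{enumerate}
\end{thm}

Applying these operations many times in succession could inflate an SLP. The next well-known lemma lets us undo this.

\begin{lma}
\label{shrink}
From an SLP for a word $u$ one can compute, in polynomial time, an SLP for $u$ whose size is polynomial in $\log|u|$ and the least size $g$ of any SLP for $u$.
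\end{lma}

\begin{proof}
Factorise $u = f_1\cdots f_t$ greedily, where $f_i$ is the longest non-empty prefix of the remainder that occurs in $f_1\cdots f_{i-1}$, or a single letter if there is none. Then $t\leq g$ by \cite{rytter_03,charikar_05}. Each $f_i$ can be found by binary search using Theorem \ref{toolbox}(3). This gives a composition system with $t$ rules, which we convert to an SLP.
\end{proof}

\subsection{Automata with compressed labels}

Our terminology follows \cite{linton_23}. A \emph{CNFA} is a finite automaton, with one initial state $q_0$, whose transitions $(p,w,q)$ are labelled by compressed words. It is a \emph{CDFA} if all labels are non-empty and the transitions leaving each state begin with distinct letters. A \emph{run} is a sequence of consecutive transitions, and $L(\A)$ is the set of labels of runs from $q_0$ to a final state.

A CNFA $\A$ over $\Sigma^{\pm}$ is \emph{involutive} if its transitions come in pairs $\alpha = (p,w,q)$ and $\alpha^{-1} = (q,w^{-1},p)$. We regard such a pair as an \emph{edge} $e$ of length $|e| = |w|$, so that $\A$ is a graph. When the labels are non-empty, the \emph{expansion} $\widehat{\A}$ is obtained by subdividing each edge $e$ into $|e|$ edges labelled by letters. A \emph{Stallings fold} identifies two edges of an expansion that have the same origin and label. It is surjective on fundamental groups and preserves $\pi(L(\A))$.

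An \emph{involutive CDFA} is an involutive CNFA which is a CDFA and has freely reduced labels. Equivalently, its expansion admits no Stallings fold. Such an automaton accepts a reduced word $u$ exactly when $\pi(u)\in\pi(L(\A))$.

\begin{defn}
A \emph{compressed Stallings automaton} for $H\leq F$ is a connected involutive CDFA $\A$ such that $q_0$ is the only final state, $\pi(L(\A)) = H$, and every other state has degree at least three.
\end{defn}

Its expansion is the usual Stallings graph of $H$. We need one result from \cite{linton_23}.

\begin{thm}[{\cite[Theorem 4.2]{linton_23}}]
\label{prefix}
Given a CDFA $\A$ and a compressed word $w$, one can decide in polynomial time whether some prefix of $w$ lies in $L(\A)$ and, if so, compute the length of the longest one.
\end{thm}

\begin{cor}
\label{tracing}
Given an involutive CDFA $\A$, a state $p$ and a compressed word $w$, one can compute in polynomial time the longest prefix of $w$ that can be read from $p$ in $\widehat{\A}$, and the vertex at which it ends.
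\end{cor}

\begin{proof}
Make $p$ initial and apply Theorem \ref{prefix} with each state in turn as the only final state. This locates the last state visited. The rest of the path lies inside one transition, so it is found by computing a longest common prefix.
\end{proof}

\section{Shortest common words of two CDFA}
\label{sec_intersection}

In this section we improve \cite[Theorem 3.1]{linton_23} from NP to P. Block and pair compression, and their implementation on SLPs, are due to Je\.{z} \cite{jez_14}, who runs them on an automaton and a given word. Here no word is given. We keep the alphabet small by retaining only one lightest block for each quadruple of states.

\begin{thm}
\label{intersection}
Given CDFAs $\A_1$ and $\A_2$, one can decide in polynomial time whether $L(\A_1)\cap L(\A_2)$ is empty. If it is not, one can compute in polynomial time SLPs for a shortest word in the intersection and for the two runs accepting that word.
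\end{thm}

\begin{proof}
We maintain an alphabet $C$, a morphism $h:C^*\to\Sigma^*$ given by an SLP, and CDFAs $\B_1$ and $\B_2$ over $C$. The \emph{weight} of $z\in C^*$ is $|h(z)|$. The following will hold at all times.
\begin{enumerate}
\item[(a)] Each transition of $\B_i$ carries a compressed word in the transitions of $\A_i$. Along an accepting run for $z$, these multiply to an accepting run of $\A_i$ for $h(z)$.
\item[(b)] If $L(\A_1)\cap L(\A_2)\neq\emptyset$, then $h$ sends some word of $L(\B_1)\cap L(\B_2)$ to a shortest word in $L(\A_1)\cap L(\A_2)$.
\end{enumerate}
Each transition is either \emph{short}, with an explicit letter as its label, or \emph{long}, with a non-terminal of a common SLP as its label. Initially $\B_i = \A_i$ and all transitions are long. Let $N$ be the initial total length of the labels. When we subdivide a transition, the new states are not final, the first piece inherits the word from (a) and the other pieces carry the empty word. We alternate two steps.

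\textbf{Block step.} Subdivide each long transition so as to split off the first and the last maximal block of its label. The middle piece, if there is one, remains long. Call the pieces split off, together with all short transitions, \emph{unary}. In an accepting run, each maximal block of the word being read is now either a maximal block of a long label, or is read by consecutive unary transitions.

For each letter $a$, at most one transition labelled by a power of $a$ leaves each state. So the exponents $\ell\geq 1$ for which $a^{\ell}$ leads from $p$ to $q$ along unary transitions form an empty set, a singleton or an infinite arithmetic progression, which we can compute. Two such sets can be intersected using the Chinese remainder theorem. Let $D$ consist of the maximal blocks of the long labels and, for each choice of states $p_i, q_i$ of $\B_i$ ($i = 1,2$), one block of least weight that leads from $p_i$ to $q_i$ along unary transitions in both automata, if such a block exists.

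Take $D$ as the new alphabet, with the evident morphism $h$. Rewrite each long label as its sequence of maximal blocks. Replace the unary transitions by short transitions $(p,d,q)$, one for each $d\in D$ that leads from $p$ to $q$ along unary transitions. The result is deterministic, since the origin of a long transition has no other outgoing transition. A run along unary transitions with label $d$ consists of a simple path, a power of a cycle and another simple path. It therefore has a small SLP, and (a) is maintained.

For (b), cut a common word into maximal blocks. A block that lies inside a long transition in either run belongs to $D$. Any other block is read by unary transitions in both runs, and can be exchanged for a member of $D$ of no greater weight.

\textbf{Pair step.} Adjacent letters in long labels are now distinct. Choose a partition $C = C_L\sqcup C_R$ such that at least a quarter of all occurrences of two-letter words in the long labels lie in $C_LC_R$. A random partition achieves this in expectation. Since occurrences can be counted, the method of conditional expectations finds one.

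From each long transition, split off the first letter as a short transition if it lies in $C_R$. Then split off the last letter of what remains if it lies in $C_L$. A long transition that still begins with a letter of $C_R$ is always preceded by a letter of $C_R$, and similarly at the other end. So in an accepting run, each subword $ab\in C_LC_R$ is read either inside a long transition or by two short ones.

For each $ab\in C_LC_R$ occurring in a long label, introduce a letter $[ab]$ with image $h(ab)$ and substitute it for $ab$ throughout the long labels. Add a short transition $(p,[ab],q)$ whenever two short transitions read $ab$ from $p$ to $q$, and keep the old short transitions. The automata remain deterministic and (a) is maintained. Performing the same substitutions in a common word proves (b).

\textbf{Complexity.} Suppose that the long labels have total length $\lambda$ before a block step, and that after it there are $t$ of them, of total length $\lambda'$. Then $\lambda' + t\leq\lambda$. After the pair step, their total length is at most
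\[
\lambda' - \tfrac{1}{4}(\lambda' - t)\leq\tfrac{3}{4}\lambda.
\]
So no long transitions remain after $O(\log N)$ steps. We then find a common word of least weight by a shortest path search in the product of two ordinary automata, and apply (a) and (b).

It remains to bound the size of the data. We may assume that each rule of the common SLP contains at most two occurrences of non-terminals. To perform a step, treat the non-terminals in increasing order. Remove from $X_i$ the prefix and suffix that would be split off a label with the same value, and write them on either side of each occurrence of $X_i$ in the later rules, with exponents in binary. Delete $X_i$ if its value becomes empty. By induction, the letters to be removed are explicit in the rule for $X_i$ when its turn comes. Afterwards, each block or pair to be replaced is explicit in a single rule.

A step thus lengthens each rule by at most four symbols. It also adds at most two states for each long transition, and the number of long transitions never grows. The size of the alphabet is at most twice the size of the SLP plus the number of quadruples of states, and determinism then bounds the number of transitions. The exponents have polynomially many bits, hence so do the weights. Finally, each step appends polynomially many rules to the SLPs for $h$ and for the words in (a).
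\end{proof}

\section{Folding an involutive CNFA in polynomial time}
\label{sec_folding}

We now turn to the conversion problem of \cite[Section 5]{linton_23}:

\begin{description}
\item[Input] An involutive CNFA $\A$.
\item[Output] An involutive CDFA $\A'$ with $\pi(L(\A')) = \pi(L(\A))$.
\end{description}

After discarding unreachable states and applying Theorem \ref{toolbox}(4), we may assume that $\A$ is connected and has reduced labels. We add its edges one at a time to a deterministic subautomaton. This can fail when an edge is absorbed entirely, in which case we start afresh. The edges will be ordered so that each failure lowers a potential by a definite amount.

\subsection{Transition folds}

The following operation is that of \cite[Section 5.1]{linton_23}, performed relative to a subautomaton. Suppose that the labels of $\A$ are non-empty. Call a set $\Lambda$ of edges \emph{folded} if deleting all other edges leaves an involutive CDFA. Let $\Lambda$ be folded and let $e = (p,w,q)$ be an edge not in $\Lambda$. To \emph{fold $e$ into $\Lambda$}, do the following.
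\begin{enumerate}
\item Write $w = w_1zw_2$. Here $w_1$ is the longest prefix that can be read in $\widehat{\Lambda}$ from $p$, and $w_2$ is the longest suffix of the remainder whose inverse can be read in $\widehat{\Lambda}$ from $q$. Let $p'$ and $q'$ be the ends of these two paths. Subdivide edges of $\Lambda$ to make them states.
\item Replace $e$ by an edge $(p',z,q')$.
\item If $z$ is empty, delete this edge and identify $p'$ with $q'$. We then call the fold \emph{complete}. If $p' = q'$ and $z = ucu^{-1}$, with $c$ cyclically reduced and $u$, $c$ non-empty, replace the edge by $(p',u,x)$ and $(x,c,x)$, where $x$ is a new state.
\end{enumerate}
A state formed by identification is initial, or final, if one of its constituents was. Let $\A'$ be the resulting automaton, and let $\Lambda'$ consist of the pieces of $\Lambda$ and whatever has replaced $e$. By Corollary \ref{tracing}, both can be computed in polynomial time.

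\begin{lma}
\label{fold_properties}
With the above notation:
\begin{enumerate}
\item $\widehat{\A'}$ is obtained from $\widehat{\A}$ by Stallings folds, which only make identifications within $\widehat{\Lambda}\cup\widehat{e}$.
\item If the fold is complete, then each edge of $\widehat{e}$ is identified with an edge of $\widehat{\Lambda}$.
\item If $\Lambda'$ is not folded, then the fold is complete and both ends of $e$ lie on edges of $\Lambda$.
\end{enumerate}
\end{lma}

\begin{proof}
For (1) and (2), fold the two ends of $\widehat{e}$, letter by letter, onto the paths labelled $w_1$ and $w_2^{-1}$, and then fold together the two copies of $u$ if they are present.

For (3), suppose first that $z$ is non-empty. By maximality, the first letter of $z$ cannot be read from $p'$ in $\widehat{\Lambda}$, nor that of $z^{-1}$ from $q'$. The only other possible clash is between these two letters when $p' = q'$, and the last step removes it. Now suppose that $z$ is empty and that an end of $e$ lies on no edge of $\Lambda$. That end is $p'$ or $q'$, and identifying it with another state creates no clash in $\Lambda$.
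\end{proof}

\subsection{Tidy automata}

Call the initial and final states \emph{marked}. A connected involutive CNFA is \emph{tidy} if its labels are non-empty and reduced, and each unmarked state has degree at least three. To \emph{tidy} an automaton with reduced labels, apply the following moves for as long as possible.
\begin{enumerate}
\item[(T1)] Delete an edge with empty label and identify its ends.
\item[(T2)] Delete an unmarked state of degree one, together with its edge.
\item[(T3)] At an unmarked state of degree two, merge the two edges and freely reduce the resulting label.
\end{enumerate}
Each move lowers the number of edges, preserves $\pi(L(\A))$ and takes an involutive CDFA to an involutive CDFA. Neither these moves nor transition folds increase $b_1$, the total length or the number of marked states.

\begin{lma}
\label{edge_bound}
A tidy automaton $\A$ with $s$ marked states has at most $3b_1(\A) + 2s$ edges.
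\end{lma}

\begin{proof}
If there are $m\geq 1$ edges, then there are $m - b_1(\A) + 1$ states. Summing degrees gives $2m\geq 3(m - b_1(\A) + 1 - s) + s$.
\end{proof}

\subsection{The potential}

We identify a set $X$ of edges with the graph formed by those edges and their set $V(X)$ of ends. Let $\ell(X)$ be its total length, and put
\[
\nu(X) = 2b_1(X) - b_0(X) = b_1(X) + |X| - |V(X)|.
\]
When no component of $X$ is a tree, $\nu(X)$ is a familiar measure of the complexity of the free factor system carried by $X$; compare \cite{handel_14}. For each integer $t\geq 0$, define
\[
f_t(X) = \nu(X) - 2^{1-t}\ell(X), \qquad \varphi_t(\A) = 2b_1(\A) - \max_X f_t(X).
\]
Since $f_t(\emptyset) = 0$ and $\nu(X)\leq 2b_1(\A)$, we have $0\leq\varphi_t(\A)\leq 2b_1(\A)$. Informally, $\varphi_t(\A)$ measures how much of the topology of $\A$ is not yet visible at scale $2^t$.

\begin{lma}
\label{monotone}
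Let $\A$ and $\A'$ be connected.
\begin{enumerate}
\item Subdividing an edge does not change $\varphi_t$.
\item Let $g:\A\to\A'$ be a map, surjective on first homology, that sends vertices to vertices and each edge to a vertex or to an edge of no greater length. Let $X$ maximise $f_t$ in $\A$, and let $X'$ be the set of edges in $g(X)$. Then
\[
\varphi_t(\A')\leq\varphi_t(\A) - 2^{1-t}\bigl(\ell(X) - \ell(X')\bigr)\leq\varphi_t(\A).
\]
\item Transition folds and tidying do not increase $\varphi_t$.
\end{enumerate}
\end{lma}

\begin{proof}
If a set contains exactly one half of a subdivided edge, then that half has an end of degree one in the set, and removing it does not decrease $f_t$. Sets containing both halves or neither correspond to sets in the original graph, with the same value of $f_t$. This proves (1).

In (2), the kernel of $g_*:H_1(\A;\mathbb{Q})\to H_1(\A';\mathbb{Q})$ has dimension $d = b_1(\A) - b_1(\A')$. Since $g_*$ sends the subspace $H_1(X;\mathbb{Q})$ into $H_1(X';\mathbb{Q})$, we get $b_1(X')\geq b_1(X) - d$. Also $b_0(X')\leq b_0(X)$. Hence
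\[
2b_1(\A') - \nu(X')\leq 2b_1(\A) - \nu(X).
\]
Together with $\varphi_t(\A')\leq 2b_1(\A') - f_t(X')$ and $\ell(X')\leq\ell(X)$, this proves (2).

For a transition fold, apply (1) and (2) to the expansions, using Lemma \ref{fold_properties}(1). Moves (T1) and (T2) send an edge to a vertex. Move (T3) undoes a subdivision and then possibly shortens an edge. This proves (3).
\end{proof}

The subgraphs that maximise the functions $f_t$ tell us in which order to fold.

\begin{lma}
\label{ordering}
Let $\A$ be tidy, with $m\geq 1$ edges and total length less than $2^{L-1}$. In time polynomial in $L$ and the size of $\A$, one can list the edges as $e_1, \ldots, e_m$ so that each $i$ satisfies one of the following.
\begin{enumerate}
\item[(a)] Some end of $e_i$ lies on none of $e_1, \ldots, e_{i-1}$.
\item[(b)] For some $1\leq t\leq L$, the edges $e_1, \ldots, e_i$ lie in a set that maximises $f_t$, and $2^{1-t}|e_i|\geq\frac{1}{2m}$.
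\end{enumerate}
\end{lma}

\begin{proof}
We first construct sets $X_0\subseteq X_1\subseteq\cdots\subseteq X_L$ such that $X_t$ maximises $f_t$. Since $\nu(X)\leq 2|X|\leq 2\ell(X)$, we may take $X_0 = \emptyset$.

The function $b_1(X)$ is the nullity function of the cycle matroid, so it is supermodular. The function $|V(X)|$ is submodular. Hence each $f_t$ is supermodular:
\[
f_t(X\cup Y) + f_t(X\cap Y)\geq f_t(X) + f_t(Y).
\]
A supermodular function with rational values of polynomial size can be maximised in polynomial time, given a polynomial-time procedure to evaluate it \cite{gls_81}. So we can compute a set $X_{t+1}$ that maximises $f_{t+1}$ among the supersets of $X_t$. For any set $Y$,
\[
f_{t+1}(X_t\cup Y) - f_{t+1}(Y)\geq f_{t+1}(X_t) - f_{t+1}(X_t\cap Y)\geq f_t(X_t) - f_t(X_t\cap Y)\geq 0.
\]
Thus $X_{t+1}$ maximises $f_{t+1}$ among all sets.

For $t<L$, let $S_t$ be the set of edges of $X_{t+1}\setminus X_t$ of length less than $2^{t-1}/m$. Let $S_L$ be the set of all edges outside $X_L$. In both cases $2^{1-t}\ell(S_t)<1$. As $\nu$ is integer valued and $X_t$ maximises $f_t$, no subset of $S_t$ can increase $\nu$ when added to $X_t$. But $\nu$ does increase if we add a cycle disjoint from $X_t$, or an arc, possibly closed, that meets $X_t$ exactly in its ends. Therefore $S_t$ is a forest, and each of its components contains at most one vertex of $X_t$.

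For $t = 0, \ldots, L$ in turn, first list the edges of $S_t$, growing each component outwards from its vertex in $X_t$, or from any vertex if it has none. These edges satisfy (a). If $t<L$, continue with the remaining edges of $X_{t+1}\setminus X_t$ in any order. These satisfy (b), with the set $X_{t+1}$.
\end{proof}

\subsection{The algorithm}

Let $b = b_1(\A)$, let $s$ be the number of marked states and let $N$ be the total length of the input automaton $\A$. Put $M = 3b + 2s$, and let $L$ be the least positive integer with $2^{L-1}>N$. Note that $L$ is polynomial in the size of the input. A \emph{round} of Algorithm \ref{folding_algorithm} is one execution of its first two steps.

\begin{algorithm}
\caption{Folding an involutive CNFA}\label{folding_algorithm}
\begin{enumerate}
\item Tidy $\A$. List its edges $e_1, \ldots, e_m$ as in Lemma \ref{ordering} and set $\Lambda := \emptyset$.
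\item For $i = 1, \ldots, m$, fold $e_i$ into $\Lambda$ and set $\Lambda := \Lambda'$. If at any point $\Lambda$ is not folded, return to (1) with the current automaton.
\item Tidy $\A$ and output it.
\end{enumerate}
\end{algorithm}

\begin{prop}
\label{fold_bound}
Algorithm \ref{folding_algorithm} stops after at most $4bML + 1$ rounds, each consisting of at most $M$ transition folds. Its output is a tidy involutive CDFA with the same value of $\pi(L(\A))$ as the input.
\end{prop}

\begin{proof}
Lemma \ref{edge_bound} gives $m\leq M$ in every round. Let $\Phi = \varphi_1 + \cdots + \varphi_L$. Initially $\Phi\leq 2bL$, and $\Phi$ is never negative. By Lemma \ref{monotone}(3) it never increases. We show that each interrupted round lowers $\Phi$ by at least $\frac{1}{2M}$.

Let $\A$ be the tidy automaton at the start of such a round, and suppose that the round is interrupted after folding $e_i$, with the automaton $\A'$. By Lemma \ref{fold_properties}(1), there is a composition of Stallings folds $g:\widehat{\A}\to\widehat{\A'}$. Moreover, just before $e_i$ is folded, $\Lambda$ is the image of $e_1\cup\cdots\cup e_{i-1}$ and no identification has involved a point outside these edges. By Lemma \ref{fold_properties}(3), the fold of $e_i$ is complete and alternative (a) of Lemma \ref{ordering} fails. So (b) holds for some $t$ and some set $X$ maximising $f_t$.

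By Lemma \ref{fold_properties}(2), each edge of $\widehat{e_i}$ has the same image under $g$ as some edge in the expansion of $e_1\cup\cdots\cup e_{i-1}\subseteq X\setminus\{e_i\}$. Hence $g(\widehat{X})$ has length at most $\ell(X) - |e_i|$. Parts (1) and (2) of Lemma \ref{monotone} now give
\[
\varphi_t(\A')\leq\varphi_t(\A) - 2^{1-t}|e_i|\leq\varphi_t(\A) - \frac{1}{2M}.
\]
So at most $4bML$ rounds are interrupted. At the end of an uninterrupted round, $\Lambda$ is folded and contains every edge. Finally, every operation preserves $\pi(L(\A))$.
\end{proof}

\begin{thm}
\label{conversion}
Given an involutive CNFA $\A$, one can compute in polynomial time a tidy involutive CDFA $\A'$ with $\pi(L(\A')) = \pi(L(\A))$.
\end{thm}

\begin{proof}
By Proposition \ref{fold_bound}, the algorithm performs polynomially many transition folds. Each fold adds at most three edges and each tidying move removes one, so it also performs polynomially many tidying moves.

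We store all labels, and their inverses, in one composition system. A label created by a transition fold is a subword of an earlier label or its inverse. A label created by (T3) is a product of two such subwords, since the labels being merged are reduced. So each operation appends a bounded number of rules, with indices at most $N$, and the system has polynomial size throughout. When Theorem \ref{toolbox} or Corollary \ref{tracing} is called, we convert a temporary copy of the system to an SLP and retain only the positions that the call returns.
\end{proof}

Our main theorem now follows by combining Theorems \ref{intersection} and \ref{conversion}.

\begin{thm}
\label{main_subgroup}
Let $g, g_1, \ldots, g_k, g_1', \ldots, g_l'\in F(\Sigma)$ be given by SLPs, and let $H = \langle g_1, \ldots, g_k\rangle$ and $K = \langle g_1', \ldots, g_l'\rangle$. Each of the following can be done in time polynomial in the total size of the input.
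\begin{enumerate}
\item Compute a compressed Stallings automaton and a compressed free basis for $H$.
\item Decide whether $g\in H$ and, if so, compute an SLP for a word $W(y_1, \ldots, y_k)$ such that $g = W(g_1, \ldots, g_k)$.
\item Compute an SLP for a shortest representative of the coset $Hg$.
\item Compute a compressed Stallings automaton for $H\cap K$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Theorem \ref{conversion} to the automaton with one state and a loop for each $g_i$. Call the output $\A$. A spanning tree of $\A$ gives a basis.

For (2), Corollary \ref{tracing} decides whether $\A$ accepts the reduced word for $g$. To find $W$, let $\theta:F(y_1, \ldots, y_k)\to F$ send $y_i$ to $g_i$. While the algorithm runs, we attach to each transition $\alpha$ a compressed element $\mu(\alpha)\in F(y_1, \ldots, y_k)$, with $\mu(\alpha^{-1}) = \mu(\alpha)^{-1}$, and extend $\mu$ multiplicatively to runs. We require that there exist elements $a_p\in F$, one for each state $p$, such that $a_{q_0} = 1$ and
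\[
\theta(\mu(\alpha)) = a_p\,\pi(w)\,a_q^{-1}\quad\text{for each transition }\alpha = (p,w,q).
\]
Initially the $i^{\text{th}}$ loop carries $y_i$. The requirement is maintained by the following rules.
\begin{itemize}
\item When an edge is subdivided, one piece inherits $\mu$ and the other gets $1$. When a loop is replaced by $(p',u,x)$ and $(x,c,x)$, the new loop inherits $\mu$ and the other edge gets $1$. When two edges are merged, their values are multiplied.
\item When $e$ is replaced by $(p',z,q')$, the new edge gets $\mu(\gamma)^{-1}\mu(e)\mu(\gamma')$. Here $\gamma$ and $\gamma'$ are the runs in $\Lambda$ from $p$ to $p'$ and from $q$ to $q'$ with labels $w_1$ and $w_2^{-1}$.
\item Suppose that the distinct ends of a transition $\alpha$ from $p$ to $q$ with empty label are identified, where we may assume $q\neq q_0$. Multiply $\mu$ on the left by $\mu(\alpha)$ for transitions leaving $q$, and on the right by $\mu(\alpha)^{-1}$ for transitions entering $q$. The new state takes the element $a_p$.
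\end{itemize}
An SLP for the run of a CDFA on a given non-empty word is provided by Theorem \ref{intersection}, with a single transition as the second automaton. The folding algorithm never consults $\mu$, so each operation appends polynomially many rules to the SLP for $\mu$. At the end, take $W = \mu(\gamma)$ for the run $\gamma$ of $\A$ that accepts the reduced word for $g$.

For (3), write the reduced word for $g$ as $w'w''$, where $w'$ is the longest prefix that can be read from $q_0$ in $\widehat{\A}$. Subdivide so that its end is a state $x$, and compute the label $v$ of a shortest path from $q_0$ to $x$. The Schreier graph of $H$ consists of $\widehat{\A}$ with trees attached, so $vw''$ is a shortest representative of $Hg$.

For (4), let $\B$ be a compressed Stallings automaton for $K$. For a transition $\alpha$ of $\A$, define a CDFA $\A_{\alpha}$ as follows. Its states are a new initial state and the transitions of $\A$, the latter all being final. There is a transition from the initial state to $\alpha$, and one from $\gamma$ to $\gamma'$ whenever $\gamma'\neq\gamma^{-1}$ starts where $\gamma$ ends. A transition into $\gamma'$ has the label of $\gamma'$. Thus $\A_{\alpha}$ accepts the labels of the reduced runs that begin with $\alpha$. Define $\B_{\beta}$ in the same way.

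In the fibre product of $\widehat{\A}$ and $\widehat{\B}$, every vertex that is not a pair of states has degree at most two. Let $\alpha$ and $\beta$ begin with the same letter. There is then at most one reduced path that leaves their pair of origins by this letter and stops at the first pair of states it reaches. It exists exactly when $L(\A_{\alpha})\cap L(\B_{\beta})\neq\emptyset$, and its label is the shortest word in this intersection. Theorem \ref{intersection} computes its label and, from the two runs, its end.

These paths are the transitions of an involutive CDFA whose states are the pairs of states. Every reduced closed path at the pair of initial states is a concatenation of them, and the labels of such closed paths are the reduced words of $H\cap K$ \cite{sta_83}. Take the component of this pair, make the pair initial and final, and tidy.
\end{proof}

\begin{cor}
\label{main_cor}
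The fully compressed subgroup membership problem for free groups is in P, with the number of generators and the rank of the free group as part of the input. For each fixed rank at least two, it is P-complete.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{main_subgroup}(2). Membership in the trivial subgroup is the compressed word problem, which is P-hard in rank two \cite{lohrey_06}.
\end{proof}

As for power words \cite{lohrey_21}, the result passes to finite extensions.

\begin{cor}
The fully compressed subgroup membership problem is in P for every finitely generated virtually free group $G$.
\end{cor}

\begin{proof}
Fix a free subgroup $F$ of finite index $d$ in $G$. We can compute how each non-terminal permutes the cosets in $F\backslash G$. Using $d$ copies of each non-terminal, Reidemeister--Schreier rewriting then turns an SLP for an element of $F$ into one over a basis of $F$.

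Let $H = \langle g_1, \ldots, g_k\rangle$. For each coset $c$ in the $H$-orbit of $F$, choose a product $h_c$ of fewer than $d$ generators with $Fh_c = c$, taking $h_F = 1$. By Schreier's lemma, the at most $dk$ elements $h_cg_ih_{cg_i}^{-1}$ generate $H\cap F$. Now $g\in H$ exactly when $Fg$ lies in the orbit and $gh_{Fg}^{-1}\in H\cap F$, which Corollary \ref{main_cor} decides.
\end{proof}

\section{Free factors and primitive elements}
\label{sec_factors}

If $A$ is a free factor of $F$ and $B\leq F$, then $A\cap B$ is a free factor of $B$ by Kurosh's theorem. It follows that each subgroup of $F$ lies in a smallest free factor. In this section we compute that factor. The strategy is dual to that of Section \ref{sec_folding}: we unfold a graph, and edges are ranked by how often they are crossed.

Until Theorem \ref{closure}, fix a non-empty cyclically reduced compressed word $w$, and let $r = |\Sigma|$.

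\subsection{Whitehead graphs}

Let $z$ be a non-empty cyclically reduced word over $E^{\pm}$, where $E$ is a finite set each of whose letters is used. Occurrences of subwords will be taken in the cyclic words $z$ and $z^{-1}$. The \emph{Whitehead graph} $\Wh(z)$ has the elements of $E^{\pm}$, called \emph{directions}, as vertices. It has an edge $\{x^{-1},y\}$, called a \emph{turn}, for each pair $xy$ of cyclically consecutive letters of $z$. The degree $\omega(x)$ of a direction $x$ is the number of letters of $z$ equal to $x^{\pm 1}$. A \emph{cut vertex} is a direction whose removal disconnects its component.

Let $G(z)$ be the graph with edge set $E$ in which two directions have the same origin exactly when they lie in the same component of $\Wh(z)$. Then $z$ is a closed path crossing every edge of $G(z)$. If $z$ is a closed path in some other connected graph $G$, then $G(z)$ is obtained from $G$ by deleting edges and splitting vertices. So $\pi_1G(z)$ is a free factor of $\pi_1G$. If $G$ has no vertex of degree one, then either $G(z) = G$ or $b_1(G(z))<b_1(G)$.

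The following is Whitehead's lemma, transferred from roses to graphs by splicing as in \cite{manning_10}.

\begin{lma}
\label{whitehead}
If $\Wh(z)$ has no cut vertex, then $z$ lies in no proper free factor of $\pi_1G(z)$.
\end{lma}

\begin{proof}
When $G(z)$ has one vertex, this is Whitehead's lemma \cite{whitehead_36,sta_99,heusener_19}. Otherwise, collapse an edge $e$ that is not a loop. Let $W$ and $W'$ be the components of $\Wh(z)$ containing $e$ and $e^{-1}$. They are replaced by the graph formed from $W - e$ and $W' - e^{-1}$ by joining the loose ends of turns in pairs. Both pieces are non-empty and connected, so this graph is connected. If we remove a direction $x$ from $W - e$, then each component of $W - \{e,x\}$ was adjacent to $e$, and so is joined to $W' - e^{-1}$. The same holds with the roles exchanged. Hence there is still no cut vertex, and we conclude by induction.
\end{proof}

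\subsection{Descriptions and moves}

Given $\eta:E^{\pm}\to F$, put $\theta(x) = \eta(x)\eta(x^{-1})^{-1}$ and extend $\theta$ multiplicatively to paths. One should think of $\eta(x)$ as labelling the first half of $x$.

\begin{defn}
A \emph{description} of $w$ is a pair $(z,\eta)$, with $z = z_1\cdots z_n$ as above, such that:
\begin{enumerate}
\item[(D1)] $\theta$ maps $\pi_1G(z)$ isomorphically onto a free factor of $F$;
\item[(D2)] some cyclic permutation of $w$ is a concatenation $s_1\cdots s_n$ of possibly empty words with $\pi(s_i) = \eta(z_i^{-1})^{-1}\eta(z_{i+1})$, indices being taken modulo $n$.
\end{enumerate}
\end{defn}

By (D2), $\theta(z) = \eta(z_1)\pi(s_1\cdots s_n)\eta(z_1)^{-1}$ is conjugate to $\pi(w)$. Our first description is $z = w$, with $\eta(x) = x$ and $\eta(x^{-1}) = 1$ for $x\in\Sigma$. The purpose of (D2) is to keep $z$ compressible.

\begin{lma}
\label{small_description}
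If $(z,\eta)$ is a description with $|E|\leq 2r$, then $z$ has an SLP of size polynomial in $r$ and the size of the given SLP for $w$.
\end{lma}

\begin{proof}
Choose a direction $d_v$ at each vertex $v$ of $G(z)$, choosing $z_1$ at the origin of $z$. Any direction $d$ at $v$ is joined to $d_v$ by at most $4r$ turns. So by (D2), $\eta(d_v)^{-1}\eta(d)$ is a product of at most $4r$ subwords of $(ww)^{\pm 1}$. For an edge $x$ from $v$ to $v'$, the element $\theta'(x) = \eta(d_v)^{-1}\theta(x)\eta(d_{v'})$ therefore has an SLP of polynomial size.

On closed paths at the origin of $z$, the map $\theta'$ is conjugate to $\theta$. Hence it is injective on $\pi_1G(z)$, and $\theta'(z)$ is represented by a cyclic permutation of $w$. Apply Theorem \ref{main_subgroup}(2) to $\theta'(z)$ and the images of a basis of $\pi_1G(z)$ coming from a spanning tree. This gives an SLP of polynomial size for a closed path homotopic to $z$. Its free reduction is $z$.
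\end{proof}

We use three moves. They are versions of Whitehead moves that only insert or delete letters; compare \cite{ascari_21}.

\begin{description}
\item[Collapse] Let $e$ be an edge from $v$ to $v'\neq v$. Collapse it, delete $e^{\pm 1}$ from $z$, and replace $\eta(d)$ by $\theta(e)\eta(d)$ for the remaining directions $d$ at $v'$.
\item[Blow-up] Let $a$ be a cut vertex with origin $v$, and let $C$ be one of the pieces into which it cuts its component. Move the directions in $C$ to a new vertex, and add an edge $c$ from there to $v$. Replace each occurrence of $d^{-1}a$ with $d\in C$ by $d^{-1}ca$, and set $\eta(c) = \eta(c^{-1}) = \eta(a)$.
\item[Slide] Let $K$ be a set of directions at one vertex that has exactly one neighbour $a$ outside itself in $\Wh(z)$. Let $u$ be a path that begins with $a$ and crosses no edge with a direction in $K$. Suppose that each occurrence of $d^{-1}a$ with $d\in K$ extends to an occurrence of $d^{-1}u$. Move the directions in $K$ to the end of $u$, delete these copies of $u$, and replace $\eta(d)$ by $\theta(u)^{-1}\eta(d)$ for $d\in K$.
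\end{description}

To see that a slide is well defined, let $h$ be a maximal non-empty subpath of $z$ that crosses no edge with a direction in $K$. It loses at most a prefix $u$ and a suffix $u^{-1}$. If it lies between $d^{-1}$ and $d'$ with $d,d'\in K$, then it begins with $u$ and ends with $u^{-1}$. Being reduced, it then has the form $uh'u^{-1}$ with $h'$ non-empty. So the deleted copies are disjoint, and each new turn joins a direction in $K$ to one outside $K$. In particular, the new path is cyclically reduced. This is clear for the other two moves.

Each move changes the graph by a homotopy equivalence that respects $\theta$ up to conjugation. Passing from the new graph to $G(z')$, where $z'$ is the new word, replaces the fundamental group by a free factor. So (D1) is preserved. A collapse or a slide concatenates consecutive words $s_i$, and a blow-up inserts empty words among them. So (D2) is preserved too.

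In each case $z'$ is the cyclic reduction of the image of $z$ under a substitution. For a slide, the substitution puts $u$ before each $d\in K$ and $u^{-1}$ after each $d^{-1}$; for a blow-up it does the same with $c^{-1}$ and $C$. Hence a move can be performed on compressed words in polynomial time.

\subsection{The algorithm}

The \emph{level} of an edge $x$, and of its two directions, is $\lfloor\log\omega(x)\rfloor$. Let $G_t$ be the subgraph of $G(z)$ formed by the edges of level at least $t$. For a graph $Y$, let $\nu^+(Y)$ be the sum of $\max\{0,2b_1 - 1\}$ over its components. This is a homotopy invariant, and it does not increase when an edge is deleted or a vertex is split. Our potential is
\[
\Psi = \sum_{t\geq 0}\nu^+(G_t).
\]
Initially $\Psi\leq 2r(\log|w| + 1)$.

A \emph{$t$-cluster} is a component of the subgraph of $\Wh(z)$ induced on the directions of level less than $t$. Its \emph{neighbours} are the directions outside it that are adjacent to it, and it is \emph{movable} if it has exactly one. A \emph{pass} of Algorithm \ref{factor_algorithm} is one execution of its three steps.

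\begin{algorithm}
\caption{Removing cut vertices}\label{factor_algorithm}
Whenever a move lowers $b_1(G(z))$, return to (1) at once.
\begin{enumerate}
\item Compute the levels, and keep them fixed for the rest of the pass. While some edge $e$ that is not a loop has an end meeting no edge of higher level than $e$, collapse $e$.
\item For $t = 1, \ldots, \lfloor\log|w|\rfloor$: while there is a movable $t$-cluster, slide it along the longest possible path $u$ in $G_t$.
\item If there is no cut vertex, stop. Otherwise, choose a cut vertex $a$, blow up a piece $C$ that is joined to $a$ by at most $\omega(a)/2$ turns, and return to (1).
\end{enumerate}
\end{algorithm}

No move increases $\omega$ on an existing edge, and a new edge has $\omega(c)\leq\omega(a)/2$. So no level exceeds $\log|w|$. After Step 1, the following holds:
\begin{equation}
\label{loops}
\text{at each vertex, the edges of highest level are loops.}
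\end{equation}
There are then at most $r$ vertices and at most $2r - 1$ edges, so $|E|\leq 2r$ at all times. A slide in Step 2 moves directions of level less than $t$ between vertices of $G_t$, so it preserves \eqref{loops}. No move creates a vertex of degree one. Consequently, as long as the pass continues, $G(z)$ is exactly the graph produced by the moves.

\begin{lma}
\label{clusters}
Step 2 performs at most $8r$ slides for each $t$. If it runs to completion, then no cluster of any level is movable.
\end{lma}

\begin{proof}
Consider the slide of a $t$-cluster $K$ with neighbour $a$. Let $\bar{u}$ be the inverse of the last letter of $u$. Call the directions in $K$ \emph{inner} and all others \emph{outer}. At directions of level less than $t$, the only turns that change are those from an inner direction to $a$, and some of those from an outer direction to $\bar{u}$. Each is replaced by a turn from the same direction to one on the opposite side. All other turns at these directions join two directions on the same side, and they survive.

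In particular, $t$-clusters never split, and those that do not merge with $K$ keep their neighbours. If none merges with $K$, then $K$ has at least two neighbours after the slide, since otherwise $u$ could be extended. So the number of $t$-clusters plus the number of movable $t$-clusters goes down. This sum is at most $8r$.

Now let $s<t$, and suppose that no $s$-cluster is movable before the slide. We show that none is movable after it. Each old $s$-cluster is entirely inner or entirely outer. Those without neighbours are unaffected. Each of the others has at least two neighbours. So it has a neighbour on its own side, different from $\bar{u}$ in the outer case, and this neighbour is kept.

A new $s$-cluster is a union of old ones. If it contains old clusters from both sides, then it has both an inner and an outer neighbour. Otherwise it is a single old cluster, since new turns join opposite sides. If that cluster had neighbours, then it either keeps two of them, or keeps one on its own side and gains one on the opposite side. In no case is it movable.

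Finally, for $t>\log|w|$ the $t$-clusters are whole components of $\Wh(z)$ and have no neighbours.
\end{proof}

\begin{prop}
\label{pass_bound}
Algorithm \ref{factor_algorithm} stops after $O(r\log(2|w|))$ passes.
\end{prop}

\begin{proof}
The rank $b_1(G(z))$ drops at most $r$ times. So it suffices to show that no pass increases $\Psi$, and that a pass ending with a blow-up lowers it. We may compute $\Psi$ using the levels fixed in Step 1. Indeed, recomputing the levels can only shrink the graphs $G_t$, and deleting edges or splitting vertices cannot increase $\Psi$.

Consider a collapse of $e$ in Step 1. If $t$ is at most the level of $e$, it is a homotopy equivalence of $G_t$. If $t$ is larger, one end of $e$ lies outside $G_t$, so $G_t$ is unchanged. A slide of a $t$-cluster leaves $G_s$ unchanged for $s\geq t$. For $s<t$, it slides ends of edges along a path in $G_s$, which preserves the homotopy type. So neither move increases $\Psi$.

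Now consider a blow-up, and let $t$ be the level of $a$. The new edge has $\omega(c)\leq\omega(a)/2<2^t$, so we may give it level $t - 1$. For $s<t$, the new graph $G_s$ collapses onto the old one. For $s\geq t$, it is the old one with the origin $v$ of $a$ possibly split in two. It remains to show that $\nu^+(G_t)$ drops.

The set $C$ contains a direction of level at least $t$. Otherwise it would be a $t$-cluster with $a$ as its only neighbour, contrary to Lemma \ref{clusters}. So both halves of $v$ meet edges of $G_t$. If the component of $G_t$ containing $v$ stays connected, then its first Betti number drops, and so does $\nu^+$. Otherwise it falls into two components. Each contains an edge at a half of $v$. That edge is either a loop, or leads to another vertex of $G_t$, which carries a loop of $G_t$ by \eqref{loops}. So both components contain cycles, and $\nu^+$ drops by one.
\end{proof}

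\begin{thm}
\label{closure}
Given compressed generators of a subgroup $H\leq F(\Sigma)$, one can compute in polynomial time a compressed basis for the smallest free factor of $F(\Sigma)$ containing $H$.
\end{thm}

\begin{proof}
Compute a basis $h_1, \ldots, h_k$ of $H$ by Theorem \ref{main_subgroup}(1). We may assume that $k\geq 1$. The Whitehead graph of the word $h_1^2\cdots h_k^2$ in this basis is a cycle, so by Lemma \ref{whitehead} the element $g = h_1^2\cdots h_k^2$ lies in no proper free factor of $H$. Hence every free factor of $F$ containing $g$ contains $H$. Let $w$ be the cyclic reduction of $g$, and run Algorithm \ref{factor_algorithm}.

By Lemma \ref{clusters} and Proposition \ref{pass_bound}, there are polynomially many moves. After each move we apply Lemma \ref{shrink} to $z$. By Lemma \ref{small_description}, the size of the SLP for $z$ then stays below a fixed polynomial in the size of the input. The graph $\Wh(z)$, with its multiplicities, is computed by counting two-letter subwords.

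To find the path $u$ for a slide, choose one occurrence of some $d^{-1}a$ with $d\in K$, and do a binary search among the prefixes of the word following this $d^{-1}$. A prefix $u$ is admissible exactly when it lies in $G_t$ and, for each $d\in K$, the words $d^{-1}u$ and $d^{-1}a$ occur equally often. This is checked using Theorem \ref{toolbox}(3). Each move appends polynomially many rules to the SLP for $\eta$, which is not consulted until the end. So the algorithm runs in polynomial time.

When it stops, $A = \theta(\pi_1G(z))$ is a free factor of $F$ by (D1), and a spanning tree gives a compressed basis for it. By Lemma \ref{whitehead}, $\theta(z)$ lies in no proper free factor of $A$. So $A$ is the smallest free factor of $F$ containing $\theta(z)$. Finally, compute an element conjugating $\theta(z)$ to $g$, and conjugate the basis by it.
\end{proof}

\begin{cor}
\label{primitivity}
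It can be decided in polynomial time whether a compressed word is primitive, and whether a subgroup with compressed generators is a free factor. The rank of the free group may be part of the input.
\end{cor}

\begin{proof}
A subgroup is a free factor exactly when it contains the basis computed in Theorem \ref{closure}, which we test using Corollary \ref{main_cor}. An element $g$ is primitive exactly when $g\neq 1$ and $\langle g\rangle$ is a free factor.
\end{proof}

Algorithm \ref{factor_algorithm} does not minimise length within an automorphism orbit, and we leave open the compressed Whitehead minimisation problem \cite[Open problem 1.4]{kapovich_26}.

\end{document}
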